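\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Shuffle relations and Hecke relations for conical sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Conical zeta values are sums of products of inverse linear forms over the lattice points of a rational cone. Subdivisions of the cone and partial fraction decompositions of the summand extend to them the two shuffle relations of multiple zeta values. Guo, Paycha and Zhang conjectured that these operations account for all linear relations. We disprove this conjecture. In every weight $k\ge3$, an invariant of Dehn type detects infinitely many independent relations, given by Hecke operators, which follow neither from these operations nor from relations of lower weight.

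For double sums of odd weight we find a complete invariant, and show that the Hecke relations are the only missing ones if Dirichlet $L$-values are as independent as expected. For multiple zeta values we prove that nothing is missing at the motivic level: every motivic relation follows by subdivision, partial fractions and telescoping of absolutely convergent series.

\section*{Introduction}
Two classical computations show the kind of argument we shall be studying. The product $\zeta(2)^2$ is the sum of $m^{-2}n^{-2}$ over a quadrant. Cutting the quadrant along its diagonal gives $2\zeta(2,2)+\zeta(4)$, whereas repeated use of
\begin{equation}\label{eq:pf}
\frac1{mn}=\frac1{m(m+n)}+\frac1{n(m+n)}
\end{equation}
gives $2\zeta(2,2)+4\zeta(3,1)$. These are the two shuffle relations. Likewise $\sum 1/(mn(m+n))$ equals $2\zeta(2,1)$ by (\ref{eq:pf}), and equals $\zeta(2,1)+\zeta(3)$ if one sums the telescoping series $\sum_n\bigl(\frac1n-\frac1{n+m}\bigr)$. This proves Euler's identity $\zeta(2,1)=\zeta(3)$.

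Manchon and Paycha \cite{MP} placed shuffle relations in the setting of cut-off integrals and sums of symbols, and proposed to study tensor products of symbols composed with linear maps. For homogeneous symbols on the circle this leads to the sums
\[
\sum_{v\in C\cap L}\frac1{\ell_1(v)\cdots\ell_k(v)},
\]
where $L$ is a lattice, $C$ is a rational cone and the $\ell_i$ are rational linear forms. Terasoma \cite{T} expressed these conical zeta values through multiple polylogarithms at roots of unity. Guo, Paycha and Zhang \cite{GPZ} extended both shuffle relations to them, the first by subdividing $C$ and the second by subdividing the cone spanned by the $\ell_i$, which amounts to taking partial fractions. Their {\it extended double subdivision conjecture} asserts that all $\Q$-linear relations arise in this way, provided one allows divergent terms that cancel. It is modelled on the extended double shuffle conjecture of \cite{IKZ}.

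Our main result is that this conjecture is false (Theorem \ref{thm:main}). For instance, write $S(\ell_1,\ell_2,\ell_3)=\sum_{m,n>0}(\ell_1\ell_2\ell_3)^{-1}$. Then the identity
\begin{align}
5\,S(m,n,3m+n)={}&2\,S(m,n,6m+n)+2\,S(m,n,3m+2n)\label{eq:example}\\
&+2\,S(n,2m+n,3m+2n)+2\,S(m,m+2n,2m+n)+\zeta(3)\nonumber
\end{align}
is true, but cannot be obtained by these means. It comes from summing over the three sublattices of index $2$, and we call such identities {\it Hecke relations}. Analogous identities are known for Dedekind sums \cite{Kn} and for the Herglotz function \cite{RZ}. To separate them from the subdivision relations we construct an invariant, in the spirit of Hilbert's third problem, which couples Hadwiger's flag invariants \cite{Ha} of the cone with the arithmetic position of the poles. It shows that infinitely many new relations are needed in each weight $k\ge3$.

We then determine the defect in two cases.
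\begin{itemize}
\item Formal double sums of odd weight form, after extension of scalars, a free module over the Hecke algebra, with generators indexed by Dirichlet characters (Theorem \ref{thm:free}). Under a standard independence hypothesis on $L$-values, adding the Hecke relations gives all relations among such sums (Theorem \ref{thm:complete}). This covers all conical sums of weight $3$.
\item Every motivic relation among multiple zeta values follows from the elementary operations above, applied to absolutely convergent series only (Theorem \ref{thm:mzv}). We derive Drinfeld's pentagon equation from these operations, by a series version of the confluence argument of Hirose and Sato \cite{HS} and Furusho \cite{F2}. The conclusion then rests on Brown's theorem \cite{B} and on the recent proof of the Deligne--Drinfeld conjecture \cite{O,W,Hi}.
\end{itemize}

A natural question is left open. We expect that, with the Hecke relations added, the operations give all relations among conical sums. Outside the two cases above we have not proved this, even assuming the period conjecture.

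\section{Preliminaries}
\begin{defn}
A {\rm conical symbol} of weight $k$ and rank $n\ge1$ is a triple $\sigma=(L,C,f)$ where
\begin{enumerate}
\item $L$ is a free abelian group of rank $n$,
\item $C\subset L\otimes\R$ is a non empty open cone defined by finitely many strict rational linear inequalities,
\item $f$ is a rational function which is a $\Q$-linear combination of fractions $1/(\ell_1\cdots\ell_k)$, in each of which the $\ell_i$ are rational linear forms that are positive on $C$ and span the dual of $L\otimes\Q$.
\end{enumerate}
It is {\rm convergent} if the series $\zeta(\sigma):=\sum_{v\in C\cap L}f(v)$ converges absolutely.
\end{defn}
By homogeneity, a convergent symbol with $f\neq0$ has rank at most $k-1$. The spanning condition excludes identities that mix weights, such as $\sum_{m>n>0}m^{-3}=\zeta(2)-\zeta(3)$. We consider four rules.
\begin{itemize}
\item[(R1)] {\it Subdivision.} If $C$ is a finite disjoint union of relatively open rational polyhedral cones $C_i$, then $(L,C,f)=\sum_i(L\cap\R C_i,C_i,f|_{\R C_i})$, where $\R C_i$ is the span of $C_i$.
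\item[(R2)] {\it Partial fractions.} $(L,C,f)$ is $\Q$-linear in $f$.
\item[(R3)] {\it Change of variables.} Isomorphic triples are equal.
\end{itemize}
A sum over a set of lattice points defined by homogeneous linear inequalities, strict or not, stands for the combination of symbols obtained by cutting that set into relatively open cones. By (R1) the choice of the cutting is immaterial.
\begin{itemize}
\item[(R4)] {\it Telescoping.} For a symbol $(L,C,g)$ and integral linear forms with $a\ge0$ and $b>0$ on $C$,
\[
\sum_{v\in C\cap L}\ \sum_{m>0}g(v)\Bigl(\frac1{m+a(v)}-\frac1{m+a(v)+b(v)}\Bigr)
=\sum_{v\in C\cap L}\ \sum_{0<m\le b(v)}\frac{g(v)}{m+a(v)}.
\]
\end{itemize}

\begin{defn}
Let $\cC_k$ be the $\Q$-vector space generated by the convergent symbols of weight $k$, modulo the instances of {\rm(R1)--(R4)} in which all terms converge. Let $\tC_k^{\,n}$ be the space generated by all symbols of weight $k$ and rank at most $n$, convergent or not, modulo {\rm(R1)--(R3)}.
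\end{defn}
Direct products make $\cC=\Q\oplus\bigoplus_k\cC_k$ a commutative algebra, graded by weight, and $\zeta:\cC\to\R$ is an algebra morphism.

When divergent terms are allowed, (R4) follows from the other rules: split the left hand side in two, take $m+b(v)$ as a new variable in the second sum, and cut the first sum at $m=b(v)$. Hence there is a natural map $\cC_k\to\tC_k^{\,k-1}$.

The open subdivisions of \cite{GPZ} are instances of (R1), the closed subdivisions are instances of (R2), and the passage from one kind of cone to the other is an instance of (R3).

\section{Obstructions to the double subdivision conjecture}
\subsection{Hecke relations}
For a prime $p$ and a symbol $\sigma=(L,C,f)$ of weight $k$ and rank $n$, we set
\[
H_p\sigma:=\sum_{[L:L']=p}(L',C,f)-\Bigl(\frac{p^{n-1}-1}{p-1}+p^{n-1-k}\Bigr)\sigma .
\]
\begin{lem}\label{lem:hecke}
If $\sigma$ converges then $\zeta(H_p\sigma)=0$.
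\end{lem}
\pf A vector of $L\setminus pL$ lies in $(p^{n-1}-1)/(p-1)$ sublattices of index $p$, and a vector of $pL$ lies in $p^{n-1}$ more. The sum of $f$ over $C\cap pL$ is $p^{-k}\zeta(\sigma)$.\eop

Our examples are the symbols
\[
\sigma_k:=\sum_{m_1,\dots,m_n>0}\frac1{m_1\cdots m_n\,(3m_1+m_2+\cdots+m_n)},\qquad n=k-1\ge2 .
\]
They converge by the inequality between the arithmetic and geometric means. Identity (\ref{eq:example}) is the relation $\zeta(4H_2\sigma_3)=0$, after the sum over $m_1\equiv m_2\pmod 2$ has been cut along the diagonal.

\subsection{A Dehn invariant}
Fix $k\ge3$ and a symbol $(L,C,f)$ of weight $k$ and rank $n=k-1$. A {\it frame} is a basis $e=(e_1,\dots,e_n)$ of $L\otimes\Q$. We write $m_1,\dots,m_n$ for the corresponding coordinates and $V_i$ for the span of $e_1,\dots,e_i$. Two frames $e,e'$ are {\it equivalent} if
\begin{equation}\label{eq:frames}
e_i'\equiv t_i^{-1}e_i\pmod{V_{i-1}}\qquad\text{with } t\in T:=\{t\in(\Q^\times)^n:\ t_1>0\}.
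\end{equation}
The contribution of the cone is the integer
\[
h_e(C):=\sum_{\epsilon_2,\dots,\epsilon_n=\pm1}\epsilon_2\cdots\epsilon_n\,
\lim_{\delta\to0^+}{\bf 1}_C\bigl(e_1+\epsilon_2\delta e_2+\cdots+\epsilon_n\delta^{n-1}e_n\bigr).
\]
\begin{lem}\label{lem:h}
The number $h_e(C)$ is additive under subdivisions, cones of dimension less than $n$ counting for zero. Under (\ref{eq:frames}) it is multiplied by $\sgn(t_2\cdots t_n)$. It vanishes unless each of $V_1,\dots,V_{n-1}$ is an intersection of facet hyperplanes of $C$.
\end{lem}
\pf Put $\epsilon_1=1$. For small $\delta$, the sign of a non zero linear form $\ell$ at the test point is that of $\epsilon_j\ell(e_j)$, where $j$ is the first index with $\ell(e_j)\ne0$. Thus the limits exist, the test points avoid any given hyperplane, and the first two assertions follow. The sign depends on $\epsilon_{i+1}$ only if $V_i=V_{i+1}\cap\ker\ell$. If for some $i$ no facet form has this property, the sum over $\epsilon_{i+1}$ vanishes.\eop

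The contribution of the summand comes from iterated partial fractions.
\begin{lem}\label{lem:expansion}
Given a frame, $f$ is in a unique way a linear combination of fractions
\[
\ell_1^{-a_1}\cdots\ell_n^{-a_n},\qquad \ell_i=m_i+\sum_{j>i}x_{ij}m_j,\quad x_{ij}\in\Q,\quad a_i\ge1 .
\]
\end{lem}
\pf If a denominator contains two distinct forms $\ell,\ell'$, both monic in $m_1$, we use
$\frac1{\ell\ell'}=\frac1{\ell'-\ell}\bigl(\frac1\ell-\frac1{\ell'}\bigr)$.
This preserves the span of the forms and lowers the degree in $m_1$ of the denominator. We end with a sum of terms $\ell_1^{-a_1}g(m_2,\dots,m_n)$, which is the partial fraction decomposition of $f$ in $m_1$ and is therefore unique. We conclude by induction on $n$.\eop

For $\ell=(\ell_1,\dots,\ell_n)$ as in the lemma, let $c_e(f,\ell)$ be the coefficient of $1/(\ell_1\cdots\ell_{n-1}\ell_n^2)$ in $f$. The image $\ell(L)$ is a lattice in $\Q^n$. Let $\Lambda$ be the $\Q$-vector space generated by elements $\langle M\rangle$, one for each lattice $M\subset\Q^n$ of rank $n$, subject to
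\begin{equation}\label{eq:Lambda}
\langle tM\rangle=\frac{\sgn(t_n)}{|t_1\cdots t_{n-1}t_n^2|}\,\langle M\rangle\qquad(t\in T),
\end{equation}
where $T$ acts diagonally. The stabiliser of a lattice consists of changes of sign. So $\langle M\rangle=0$ if $M$ is fixed by a change of signs with $t_1=1$ and $t_n=-1$, and representatives of the other orbits form a basis of $\Lambda$.

\begin{prop}\label{prop:dehn}
The formula
\[
\Delta(L,C,f):=\sum_{e}h_e(C)\sum_\ell c_e(f,\ell)\,\langle\ell(L)\rangle ,
\]
where $e$ runs over the frames up to equivalence, together with $\Delta=0$ in rank less than $k-1$, defines a linear map $\Delta:\tC_k^{\,k-1}\to\Lambda$. The induced map on $\cC_k$ vanishes on products of elements of positive weight.
\end{prop}
\pf The sum is finite by Lemma \ref{lem:h}. Under (\ref{eq:frames}), $\ell_i$ becomes $t_i\ell_i$, the coefficient $c_e(f,\ell)$ is multiplied by $t_1\cdots t_{n-1}t_n^2$, and $h_e(C)$ by $\sgn(t_2\cdots t_n)$. By (\ref{eq:Lambda}), each term depends only on the class of $e$. Rule (R1) is respected by Lemma \ref{lem:h}, rule (R2) by Lemma \ref{lem:expansion}, and rule (R3) because the construction is intrinsic. Finally, a product of two non zero convergent symbols of total weight $k$ has rank at most $k-2$.\eop

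\subsection{Missing relations in every weight}
\begin{thm}\label{thm:main}
Let $k\ge3$. The elements $H_p\sigma_k$, where $p$ runs over the primes other than $3$, lie in the kernel of $\zeta$. They are linearly independent in $\tC_k^{\,k-1}$, and also in $\cC_k$ modulo products. In particular, the ideal $\ker\zeta\subset\cC$ needs infinitely many generators of weight $k$.
\end{thm}
\pf The first assertion is Lemma \ref{lem:hecke}. By Proposition \ref{prop:dehn} it suffices to show that the $\Delta(H_p\sigma_k)$ are linearly independent.

We first compute $\Delta(\sigma_k)$. By Lemma \ref{lem:h}, the frames that contribute are the $n!$ orderings of the standard basis, and $h_e=1$ for each. In the coordinates of such a frame, the last factor of the denominator is $c_1m_1+\cdots+c_nm_n$, with one $c_i$ equal to $3$ and the others equal to $1$. The expansion of Lemma \ref{lem:expansion} is
\[
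f=\frac1{c_nm_n^2}\prod_{i<n}\Bigl(\frac1{m_i}-\frac1{m_i+\sum_{j>i}c_jm_j/c_i}\Bigr).
\]
Consider one term of the expanded product. If $\ell_1$ has integral coefficients, then $\ell(L)$ has the form $\Z\times M'$. It is fixed by $(1,-1,\dots,-1)$, so that $\langle\ell(L)\rangle=0$.

Otherwise $c_1=3$ and $\ell_1=m_1+(m_2+\cdots+m_n)/3$, and $m_1,\ell_2,\dots,\ell_n$ are integral coordinates on $L$. Suppose that $\ell_s\ne m_s$ for some $s$ with $2\le s<n$, and take $s$ minimal. Then $\ell_1=m_1+(\ell_2+\cdots+\ell_s)/3$, so $\ell(L)$ has the form $M'\times\Z$ and again $\langle\ell(L)\rangle=0$. Only one term remains for each frame with $c_1=3$, and we get
\[
\Delta(\sigma_k)=-(n-1)!\,\langle M\rangle,\qquad
M=\{y\in B:\ 3y_1\equiv y_2+\cdots+y_n\!\!\pmod 3\},
\]
where $B=\frac13\Z\times\Z^{n-1}$. Let $u_j$ be the standard basis vectors of $\Q^n$. For $j\ge2$ the lattice $M$ contains $\frac13u_1+u_j$ but not $\frac13u_1-u_j$, so its stabiliser in $T$ is trivial.

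Summation over the sublattices of index $p$ is compatible with (\ref{eq:Lambda}), and it commutes with $\Delta$ because $h_e$ and $c_e$ depend only on $L\otimes\Q$. Hence $\Delta(H_p\sigma_k)$ is a non zero multiple of
\begin{equation}\label{eq:DH}
\sum_{[M:M']=p}\langle M'\rangle-\lambda_p\langle M\rangle
\end{equation}
for some $\lambda_p\in\Q$.

The index of a lattice in the product of its $n$ coordinate projections is invariant under $T$, and so defines a grading of $\Lambda$. For $M$ this product is $B$ and the index is $3$. Since $p\neq3$, the lattices $M'$ correspond to the hyperplanes of $M/pM=B/pB$. The coordinate hyperplanes give lattices of index $3$. The others, of which there is at least one, give lattices with the same projections as $M$ and of index $3p$.

If $t\in T$ maps one of the latter lattices to another or to itself, then $t$ preserves $B$. It therefore preserves $M=\{y\in B:\ py\in M'\}$, so $t=1$. These lattices thus give distinct basis vectors of $\Lambda$. We have shown that (\ref{eq:DH}) has components in degrees $3$ and $3p$ only, and that the second is non zero. The independence follows.\eop

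\begin{cor}
The extended double subdivision conjecture of \cite{GPZ} is false, and (\ref{eq:example}) is a counterexample.
\end{cor}
\pf In each double sum of (\ref{eq:example}), the three forms generate the dual of $\Z^2$. Each is therefore the sum of $1/(n_1n_2n_3)$ over the points of $\Z^3$ in a relatively open cone of the positive octant, which is a conical zeta value in the sense of \cite{GPZ}.

An extended double subdivision relation compares a subdivision of one sum with a partial fraction decomposition of the same sum, the divergent terms being required to cancel. It is homogeneous in the weight. If the sum has weight $k$ and rank less than $k$, the relation is annihilated by $\Delta$. This remains true if fractions whose forms do not span are admitted, since Lemma \ref{lem:expansion} then holds with $a_i\ge0$.

If the rank is at least $k$, all terms of full rank diverge and must cancel. What remains is the sum of the lower dimensional pieces of the subdivision, which are positive series. Such a relation is either trivial or false. Thus $\Delta$ annihilates all the true relations proposed by the conjecture, but not (\ref{eq:example}).\eop

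\section{Regularised double sums of odd weight}
Throughout this section $k\ge3$ is odd. The symbols of rank one are the multiples of $\sum_{n>0}n^{-k}$. We write $\cD$ for the quotient of $\tC_k^{\,2}$ by the line they span. The $H_p$ induce commuting operators on $\cD$.

\subsection{Cut-off sums and residues}
Let $\sigma=(L,C,f)$ have rank $2$, and let $r$ be the primitive vector on a boundary ray of $C$. Choose coordinates $(m,n)$ on $L$ such that $r=(1,0)$ and $n>0$ on $C$. Near this ray we have
\[
f=\frac{c_r}{m\,n^{k-1}}+O\Bigl(\frac1{m^2n^{k-2}}\Bigr),
\]
where $c_r\in\Q$ does not depend on the choice of $m$, and the error term is summable. Subtracting a multiple of $n$ from $m$, we can make the sector $S_r=\{m>n>0\}$ as thin as we wish. We set
\[
\res\sigma:=\sum_rc_r,\qquad
\reg\sigma:=\sum_{C\cap L}\Bigl(f-\sum_r\frac{c_r\,{\bf 1}_{S_r}}{m\,n^{k-1}}\Bigr)\in\cC_k .
\]
In rank one we set $\res\sigma=0$ and $\reg\sigma=\sigma$.

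\begin{lem}\label{lem:reg}
\begin{enumerate}
\item The maps $\res$ and $\reg$ are well defined on $\tC_k^{\,2}$, and $\reg$ sends a convergent symbol to itself. Every element of $\ker\res$ is a combination of convergent symbols.
\item Let $\xi=\sum_i(L_i,C_i,f_i)$ have residue zero, and choose a norm on each $L_i\otimes\R$. Then
\begin{equation}\label{eq:cutoff}
\zeta(\reg\xi)=\lim_{R\to\infty}\sum_i\sum_{v\in C_i\cap L_i,\ |v|\le R}f_i(v)+\zeta(k-1)\sum_rc_r\log|r| .
\end{equation}
\item For $\sigma$ of rank $2$ we have $\res H_p\sigma=0$ and
\begin{equation}\label{eq:anomaly}
\zeta(\reg H_p\sigma)=(1-p^{1-k})\,\res(\sigma)\,\zeta(k-1)\log p .
\end{equation}
\end{enumerate}
\end{lem}
\pf 1. Replacing $m$ by $m-n$ changes $\reg\sigma$ by a multiple of the instance $g=n^{1-k}$, $a=b=n$ of (R4). So $\reg\sigma$ does not depend on the choices. Both maps respect (R1)--(R3), since $c_r=0$ on the new rays of a subdivision. All $c_r$ vanish if $\sigma$ converges. In $\tC_k^{\,2}$, any $\sigma$ is a combination of convergent symbols plus $\res(\sigma)\sum_{m>n>0}m^{-1}n^{1-k}$.

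2. By dominated convergence in $n$, the sum of $m^{-1}n^{1-k}$ over the points of $S_r$ of norm at most $R$ is $\zeta(k-1)\log(R/|r|)+c+o(1)$, with $c$ independent of the norm. The terms in $c$ and $\log R$ cancel because $\sum c_r=0$.

3. One sublattice of index $p$ contains $r$, and for it $c_r$ becomes $p^{1-k}c_r$. For the other $p$ sublattices, $r$ becomes $pr$ and $c_r$ becomes $c_r/p$. Hence $\res H_p\sigma=0$. Using the same norm for all terms, the last term of (\ref{eq:cutoff}) equals $\res(\sigma)\zeta(k-1)\log p$. If $F(R)$ is the cut-off sum of $\sigma$, the count in Lemma \ref{lem:hecke} shows that the cut-off sum of $H_p\sigma$ is $p^{1-k}(F(R/p)-F(R))$. This tends to $-p^{1-k}\res(\sigma)\zeta(k-1)\log p$.\eop

\subsection{A normal form}
For $1\le j\le k-1$ and $x\in\Q$, consider the sum over a half plane
\[
D_j(x):=\sum_{n>0}\ \sum_{m\in\Z,\ m+nx\ne0}\frac1{n^{k-j}(m+nx)^j}\ \in\tC_k^{\,2},
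\]
which is a sum of two symbols. By (R3) we have
\begin{equation}\label{eq:Dsym}
D_j(x+1)=D_j(x),\qquad D_j(-x)=(-1)^jD_j(x).
\end{equation}
Let $K$ be the maximal cyclotomic extension of $\Q$. For a primitive Dirichlet character $\chi$ of conductor $q_\chi$ with $\chi(-1)=(-1)^j$, and a multiple $q$ of $q_\chi$, we put
\[
D_j(\chi,q):=\sum_{a\in(\Z/q\Z)^\times}\chi(a)D_j(a/q),\qquad D_j(\chi):=D_j(\chi,q_\chi).
\]
That the $D_j(x)$ span $\cD$ is a formal version of the parity theorem for double series of Tornheim type, see \cite{KOT}.

\begin{thm}\label{thm:free}
\begin{enumerate}
\item The space $\cD$ is presented by the generators $D_j(x)$ and the relations (\ref{eq:Dsym}).
\item $\cD\otimes K$ is a free module over the polynomial ring $K[H_2,H_3,H_5,\dots]$, with basis the $D_j(\chi)$.
\end{enumerate}
\end{thm}
\pf 1. Let $\cD'$ be the space with this presentation, with generators $d_j(x)$. Let $(L,C,f)$ be a symbol of rank $2$ and $P$ a rational open half plane. Choose coordinates on $L$ with $P=\{n>0\}$, expand
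$f=\sum c_{j,x}\,n^{j-k}(m+nx)^{-j}$
in partial fractions in $m$, and set $E(P,f):=\sum c_{j,x}d_j(x)$. By (\ref{eq:Dsym}) this does not depend on the choice of $m$, and
\[
E(-P,f)=(-1)^kE(P,f)=-E(P,f).
\]
Write $C=P_1\cap P_2$ and send $(L,C,f)$ to $\frac12\bigl(E(P_1,f)+E(P_2,f)\bigr)$. The two contributions of a ray shared by adjacent cones cancel. We therefore get a linear map $\cD\to\cD'$, and it sends $D_j(x)$ to $d_j(x)$.

It remains to see that the $D_j(x)$ span $\cD$. Cutting along the poles, we can form in $\cD$ the sum of $f$ over any finite union of sectors. Off a finite number of rays,
\[
{\bf 1}_C-{\bf 1}_{-C}={\bf 1}_{P_1}+{\bf 1}_{P_2}-1 .
\]
Since $f$ is odd, its sum over the whole plane vanishes in $\cD$, and its sums over $C$ and $-C$ are opposite. So $2(L,C,f)$ equals the sum of $f$ over $P_1$ plus its sum over $P_2$, and these are combinations of the $D_j(x)$.

2. The sublattices of index $p$ in $\Z^2$ are given by $n\equiv0$ and by $m\equiv bn\pmod p$. Hence
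\[
H_pD_j(x)=p^{j-k}D_j(px)+p^{-j}\sum_{b=0}^{p-1}D_j\Bigl(\frac{x+b}p\Bigr)-(1+p^{1-k})D_j(x).
\]
It follows that $H_pD_j(\chi,q)$ is $p^{-j}D_j(\chi,pq)$ plus a combination of the $D_j(\chi,q')$ with $q'$ dividing $q$. By the first part, the $D_j(\chi,q)$ form a basis of $\cD\otimes K$. The elements $\prod_pH_p^{\nu_p}D_j(\chi)$ are triangular with respect to this basis, with non zero diagonal coefficients.\eop

\begin{rk}
The class of $\sigma_3$ in $\cD$ is $-\frac12D_1(\frac13)$, a multiple of one of the free generators. Consequently, for every prime $p$, the relation $H_p\sigma_3$ does not follow from {\rm(R1)--(R4)} and the Hecke relations at the other primes.
\end{rk}

\subsection{Completeness of the Hecke relations}
The hypothesis of the next theorem is predicted by Grothendieck's period conjecture for mixed Tate motives over cyclotomic fields.

\begin{thm}\label{thm:complete}
Let $k\ge3$ be odd. Assume that the numbers
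\[
\zeta(k),\qquad \pi^{k-1}\log p,\qquad \pi^jL(k-j,\chi)
\]
are linearly independent over $K$, where $p$ is prime, $1\le j\le k-1$, and $\chi$ is primitive with $\chi(-1)=(-1)^j$ and $(j,\chi)\ne(k-1,1)$. Let $\xi$ be a combination of convergent symbols of weight $k$ and rank at most $2$ with $\zeta(\xi)=0$. Then $\xi$ is equal in $\cC_k$ to a combination of Hecke relations $H_p\sigma$, with $\sigma$ convergent of rank $2$.
\end{thm}
\pf Let $\cD^0\subset\cD$ be the kernel of $\res$, and let $\mathfrak m$ be the ideal generated by the $H_p$. We have $\res D_{k-1}(a/q)=2q^{k-2}$ for $a$ prime to $q$. For $j<k-1$ we have $\res D_j(x)=0$, the contributions of the two rays $n=0$ being opposite when $j=1$. By Theorem \ref{thm:free} and Lemma \ref{lem:reg}, the space $(\cD^0/\mathfrak m\cD^0)\otimes K$ therefore has a basis consisting of the $D_j(\chi)$ with $(j,\chi)\neq(k-1,1)$ and of the $H_pD_{k-1}(0)$.

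By (\ref{eq:anomaly}), $\zeta\circ\reg$ induces a $K$-linear map from this space to $\mathbb C/K\zeta(k)$, which sends $H_pD_{k-1}(0)$ to a non zero multiple of $\pi^{k-1}\log p$.

To evaluate $D_j(\chi)$ we use (\ref{eq:cutoff}) with the norm $\max(|m|,|n|)$ and representatives $0\le a<q_\chi$. The logarithmic terms cancel. Since $\chi$ is primitive,
\[
\sum_a\chi(a)\sum_{m}{}'\,\Bigl(m+\frac{na}{q_\chi}\Bigr)^{-j}=2\,q_\chi^{\,j}\,\overline\chi(n)\,L(j,\chi),
\]
where the prime omits a vanishing denominator and the sum over $m$ is taken symmetrically if $j=1$. Hence
\[
\zeta(\reg D_j(\chi))=2\,q_\chi^{\,j}\,L(j,\chi)\,L(k-j,\overline\chi),
\]
and $L(j,\chi)\in K^\times\pi^j$ by the parity of $\chi$. By our hypothesis the induced map is injective.

The class of $\xi$ thus lies in $\mathfrak m\cD^0$. By the first part of Lemma \ref{lem:reg}, we can write
$\xi=\sum_pH_p\eta_p+c\sum_{n>0}n^{-k}$
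in $\tC_k^{\,2}$, where the $\eta_p$ are combinations of convergent symbols of rank $2$. Applying $\reg$ gives the same identity in $\cC_k$, and applying $\zeta$ gives $c=0$.\eop

\section{Relation to multiple zeta values}
\subsection{The shuffle relation}
To a word $w=x^{k_1-1}y\cdots x^{k_r-1}y$ we attach the fraction $f_w=\prod n_i^{-k_i}$ on the set $n_1>\cdots>n_r>n_{r+1}:=0$. Let $\mathfrak h^0$ be the span of the empty word and of such words with $k_1\ge2$. For a word $w$ of $\mathfrak h^0$ we write $[w]\in\cC$ for the class of $\sum f_w$, with $[\emptyset]=1$.

\begin{lem}\label{lem:shuffle}
For $v,v'\in\mathfrak h^0$ we have $[v][v']=[v\sh v']$. For any two words $v,v'$ ending in $y$, we have in $\cC$
\[
\sum\frac{f_v(n)f_{v'}(n')}{n_1+n_1'}=[x(v\sh v')].
\]
\end{lem}
\pf This is the usual proof by partial fractions, see \cite{KMT,GPZ}. Take the gaps $n_i-n_{i+1}$ and $n'_i-n'_{i+1}$ as variables, so that the domain is an orthant. Deleting the first letter of $v$ multiplies $f_v$ by $n_1$. Applying (\ref{eq:pf}) to $n_1$ and $n_1'$, we see by induction that $f_vf_{v'}$ is the sum, over the shuffles $w$ of $v$ and $v'$, of $f_w$ evaluated on a permutation of the gaps. The sum of all the gaps is $n_1+n_1'$. All terms are positive, so each of them converges.\eop

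We extend $w\mapsto[w]$ to a morphism on the shuffle algebra $\Q\langle x,y\rangle$ by setting $[x]=[y]=0$. For $v$ ending in $y$, the regularisation formula of \cite{IKZ} reads
\begin{equation}\label{eq:ikz}
[y^jxv]=(-1)^j\,[x(v\sh y^j)].
\end{equation}

\subsection{Nested sums with marked gaps}
We now use words $w=x^{k_1-1}e_1\cdots x^{k_r-1}e_r$ with $e_i\in\{y,z\}$. Let $\overline w$ be the word obtained by replacing $z$ with $y$, and put $f_w=f_{\overline w}$. Let $\epsilon_i=1$ if $e_i=z$ and $\epsilon_i=0$ otherwise, with $\epsilon_0=0$. The sum of the marked gaps is
\begin{equation}\label{eq:N}
N_w:=\sum_i\epsilon_i(n_i-n_{i+1})=\sum_i(\epsilon_i-\epsilon_{i-1})\,n_i .
\end{equation}
Such a word, or the empty word, is {\it admissible} if it does not begin with $y$.

We define two operators on all words in $x,y,z$. Each is a sum over all ways of replacing two adjacent letters by one according to the rules
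\begin{align*}
\partial_x&:\quad xz\mapsto z,\quad zx\mapsto-z,\quad yz\mapsto-z,\quad zy\mapsto z,\\
\partial_y&:\quad yz\mapsto y-z,\quad zy\mapsto z-y,
\end{align*}
and $\partial_y$ has one more term, which deletes an initial $z$. Both operators preserve the span of the admissible words: in $\partial_y(zyw)$, the two terms beginning with $y$ cancel.

A {\it kernel} is a formal expression $g(N)=\sum_p\rho(N,p)$, for $N>0$. Here $p\in\Z^d$ is subject to finitely many homogeneous linear inequalities in $(N,p)$, and $\rho$ is a product of inverses of positive linear forms which, together with $N$, span the dual space. It is {\it decaying} if its numerical value is $O(N^{-1/2})$. In that case $g/N$ and
\[
g^+(M):=\sum_{N>M}g(N)/N
\]
are decaying kernels, and $\|g\|:=\sum_{N>0}g(N)/N$ is an element of $\cC$.

For admissible $w$ we set
\[
\begin{array}{lll}
\langle w,g\rangle=\sum f_w\,g(N_w),&\kappa(w)=0&\text{if $w$ contains $z$,}\\[2pt]
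\langle w,g\rangle=0,&\kappa(w)=[w]&\text{otherwise.}
\end{array}
\]
If $w$ begins with $x$, the sum converges as soon as $g$ grows at most like a power of $\log N$. If $w$ begins with $z$, it converges for decaying $g$: then $N_w\ge n_1-n_2$, and the sum of $g(N_w)/n_1$ over $n_1$ is $O((n_2+1)^{-1/2})$.

\begin{lem}\label{lem:rec}
The following identities hold in $\cC$ for admissible $w$.
\begin{enumerate}
\item If $g$ is decaying, then
$\ \langle w,g\rangle=\langle\partial_xw,g/N\rangle+\langle\partial_yw,g^+\rangle+\kappa(\partial_yw)\,\|g\|$.
\item Let $g_0=1$ and $g_{j+1}(M)=\sum_{0<N\le M}g_j(N)/N$. If $w$ begins with $x$, then
$\ \langle w,g_j\rangle=\langle\partial_xw,g_j/N\rangle-\langle\partial_yw,g_{j+1}\rangle$.
\end{enumerate}
\end{lem}
\pf We may assume that $w$ contains $z$, since otherwise all terms vanish. By (\ref{eq:N}),
\[
f_w=\sum_i(\epsilon_i-\epsilon_{i-1})\,\frac{n_if_w}{N_w}.
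\]
We examine the terms with $\epsilon_i\ne\epsilon_{i-1}$.

If $k_i\ge2$, the term removes one letter $x$ from the $i$-th block. These terms give the rules $xz\mapsto z$ and $zx\mapsto-z$.

Suppose that $k_i=1$ and $i\ge2$, and that we are not in the case $i=2$, $k_1=1$. Let $w^y$ and $w^z$ be the admissible words obtained by replacing $e_{i-1}e_i$ with $y$ and with $z$. By (R3) we can take $N=N_w$ as a variable in place of $n_i$. The summand becomes $f_{w^y}\,g(N)/N$, and the range of $N$ has indicator function
\begin{equation}\label{eq:range}
{\bf 1}_{N_{w^y}<N<N_{w^z}}={\bf 1}_{N>N_{w^y}}-{\bf 1}_{N>N_{w^z}}-{\bf 1}_{N=N_{w^z}}.
\end{equation}
By (R1) the term equals $\epsilon_i-\epsilon_{i-1}$ times
\[
\langle w^y-w^z,g^+\rangle+\kappa(w^y)\|g\|-\langle w^z,g/N\rangle ,
\]
where all sums converge. This gives the rules for $yz$ and $zy$.

There remains the beginning of the word when $w=zw'$. If $w'$ is admissible, the term $i=1$ is the sum of $f_{w'}g(N)/N$ over $N>N_{w'}$. It accounts for the deletion of the initial $z$.

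If $w=zyw''$, the terms $i=1$ and $i=2$ diverge separately, and we keep them together. With $b=n_1-n_2$, $m=n_2-n_3$ and $N=b+N_{w''}$, their sum is
\[
\sum\Bigl(\frac1{m+n_3}-\frac1{m+n_3+b}\Bigr)f_{w''}\frac{g(N)}N
=\sum_{0<m\le b}\frac{f_{w''}}{m+n_3}\,\frac{g(N)}N
\]
by (R4). The right hand side is the sum of $f_{zw''}g(N)/N$ over $N\ge N_{zw''}$, that is $\langle zw'',g/N\rangle+\langle zw'',g^+\rangle$. This is what the rules prescribe for an initial $zy$, and the first identity follows.

The second identity is proved in the same way. The cases with $w=zw'$ do not occur, and we replace the right hand side of (\ref{eq:range}) by
${\bf 1}_{0<N\le N_{w^z}}-{\bf 1}_{0<N\le N_{w^y}}-{\bf 1}_{N=N_{w^z}}$.\eop

For a word $v=v_1\cdots v_m$ in $x,y$, let $\partial_v=\partial_{v_m}\circ\cdots\circ\partial_{v_1}$. For real numbers, the next identity is a case of the confluence relations of \cite{HS}, obtained there from iterated integrals.

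\begin{prop}\label{prop:confluence}
For every admissible word $w$ beginning with $x$, we have in $\cC$
\[
[\overline w]=\sum_v[v]\,\kappa(\partial_vw),
\]
where $v$ runs over all words in $x,y$.
\end{prop}
\pf For a word $v$ ending in $y$, let $\hat v$ be obtained by replacing $y$ with $z$, so that $N_{\hat v}=n_1$. From the definitions,
\[
\langle x\hat v,g\rangle=\langle\hat v,g/N\rangle,\qquad
\langle z\hat v,g\rangle=\langle\hat v,g^+\rangle,\qquad
\langle z,g\rangle=\|g\| .
\]
By induction on the length, the first part of Lemma \ref{lem:rec} gives
\[
\langle u,g\rangle=\sum_{v\text{ ending in }y}\kappa(\partial_vu)\,\langle\hat v,g\rangle
\]
for admissible $u$ and decaying $g$. Now $[\overline w]=\kappa(w)+\langle w,g_0\rangle$. Iterating the second part of the lemma, and applying the last formula to the decaying kernels $g_j/N$, we obtain
\[
[\overline w]=\kappa(w)+\sum_{j\ge0}\ \sum_{v\text{ ending in }y}(-1)^j\,\kappa(\partial_{y^jxv}w)\,\langle\hat v,g_j/N\rangle .
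\]

We claim that $\langle\hat v,g_j/N\rangle=[x(v\sh y^j)]$. This is a formal version of a case of the integral-series identity of \cite{KY}. Put $s_0=1/N$ and
\[
s_j(N)=\sum_{p_1>\cdots>p_j>0}\frac1{(N+p_1)\,p_1\cdots p_j}.
\]
Since $\frac1{(N+p_1)p_1}=\frac1N\bigl(\frac1{p_1}-\frac1{p_1+N}\bigr)$, rule (R4) replaces $s_j(N)$ by $\frac1N\sum_{0<M\le N}s_{j-1}(M)$ inside our sum. After $j$ such steps $\langle\hat v,s_j\rangle$ becomes $\langle\hat v,g_j/N\rangle$, all the intermediate series being positive and convergent. The claim now follows from Lemma \ref{lem:shuffle}.

By (\ref{eq:ikz}), we have found the terms of the stated sum that are indexed by the empty word and by the words $y^jxv$ with $v$ ending in $y$. The other terms vanish, because $[y^j]=0$ for $j\geq1$ and $\kappa\circ\partial_x=0$.\eop

\subsection{The pentagon equation}
Let $\mathfrak t_4$ be the Lie algebra with generators $t_{ij}=t_{ji}$, for $1\le i\ne j\le4$, and relations $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. It is well known that
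\[
X=t_{12},\qquad Y=-t_{23},\qquad Z=-t_{24}
\]
freely generate an ideal of $\mathfrak t_4$. Let $\Phi(a,b):=\sum_v[v]\,v(a,-b)$. By Lemma \ref{lem:shuffle} this series with coefficients in $\cC$ is group-like, and it has no linear term.

\begin{prop}\label{prop:pentagon}
The series $\Phi$ satisfies
\[
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})
=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23}).
\]
\end{prop}
\pf We view the words in $X,Y,Z$ as the basis dual to the words in $x,y,z$. The transpose $D_x$ of $\partial_x$ is the derivation that kills $X$ and $Y$ and sends $Z$ to $[X-Y,Z]$. The transpose $D_y$ of $\partial_y$ is left multiplication by $Z$ plus the derivation $X\mapsto0$, $Y\mapsto[Y,Z]$, $Z\mapsto-[Y,Z]$. The relations of $\mathfrak t_4$ give
\[
D_xu=[t_{12}+t_{13}+t_{23},u],\qquad -D_yu=(t_{24}+t_{34})\,u-u\,t_{34}.
\]
Put $P=\Phi(t_{12},t_{23}+t_{24})$ and $Q=\Phi(D_x,-D_y)\bigl(\Phi(t_{12},t_{23})\bigr)$. Proposition \ref{prop:confluence} says that $P$ and $Q$ have the same coefficients on the words that begin with $X$ and do not end with $X$.

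Since $\Phi$ is group-like and left and right multiplications commute,
\[
Q=\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23})\,\Phi(t_{13}+t_{23},t_{34})^{-1}.
\]
Here we dropped $t_{23}$ from the first factor and $t_{12}$ from the last, as each commutes with both arguments. Thus $P$ and $Q$ are group-like series in $X,Y,Z$ without linear terms. Shuffling with $x$, and arguing by induction on the number of final letters $x$, we see that they agree on all words beginning with $X$.

Consequently $PQ^{-1}-1=(P-Q)Q^{-1}$ contains no word beginning with $X$, and neither does the Lie series $\log(PQ^{-1})$. A Lie polynomial $\sum c_ww$ of degree $d$ in $X$ satisfies Dynkin's formula
\[
d\sum_wc_ww=\sum_{w=Xw_1\cdots w_m}c_w\,[\cdots[X,w_1],\dots,w_m].
\]
Hence $PQ^{-1}$ is a series in $Y$ and $Z$ alone. It is therefore fixed by the endomorphism of $\mathfrak t_4$ that kills the $t_{1j}$ and fixes the other generators. This endomorphism sends $P$ to $1$ and $Q$ to $\Phi(t_{23},t_{34})^{-1}$. So $P=\Phi(t_{23},t_{34})\,Q$, which is the pentagon equation.\eop

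Let $\mathcal H$ be the algebra of motivic multiple zeta values, a quotient of $(\mathfrak h^0,\sh)$. We use three known results.
\begin{enumerate}
\item The Hilbert series of $\mathcal H$ is $1/(1-t^2-t^3)$ \cite{B}, and the generating series of motivic multiple zeta values satisfies the pentagon equation \cite[\S25.9]{A}.
\item A rational Lie polynomial, homogeneous of degree $k\ge3$, that satisfies the linearised pentagon equation lies in the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ \cite{F1}.
\item The Lie algebra $\mathfrak{grt}_1$ is free on one generator in each odd degree $\ge3$ \cite{O,W}.
\end{enumerate}

\begin{thm}\label{thm:mzv}
Every relation among motivic multiple zeta values holds in $\cC$. In particular, if the period map is injective on $\mathcal H$, then every $\Q$-linear relation among multiple zeta values follows from {\rm(R1)--(R4)} applied to absolutely convergent series.
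\end{thm}
\pf Let $\mathcal P$ be the quotient of $(\mathfrak h^0,\sh)$ by the ideal generated by the coefficients of the pentagon equation. By Proposition \ref{prop:pentagon}, the map $w\mapsto[w]$ factors through $\mathcal P$. It remains to recall why the surjection $\mathcal P\to\mathcal H$ is bijective, see also \cite{Hi}.

A linear form on the weight $k$ part of $\mathcal P$ that vanishes on products is a Lie polynomial satisfying the linearised pentagon equation. So $\mathcal P$ is generated by one element of weight $2$ and by at most $\dim(\mathfrak{grt}_1)_k$ elements of each weight $k\ge3$. By the Poincar\'e--Birkhoff--Witt theorem, its Hilbert series is bounded coefficientwise by
\[
\frac1{1-t^2}\cdot\frac1{1-t^3-t^5-\cdots}=\frac1{1-t^2-t^3},
\]
which is the Hilbert series of $\mathcal H$.\eop

\begin{thebibliography}{KMT}
\bibitem[A]{A} Y. Andr\'e, {\it Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.
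\bibitem[B]{B} F. Brown, Mixed Tate motives over $\Z$, Ann. of Math. 175 (2012), 949--976.
\bibitem[F1]{F1} H. Furusho, Pentagon and hexagon equations, Ann. of Math. 171 (2010), 545--556.
\bibitem[F2]{F2} H. Furusho, The pentagon equation and the confluence relations, Amer. J. Math. 144 (2022).
\bibitem[GPZ]{GPZ} L. Guo, S. Paycha, B. Zhang, Conical zeta values and their double subdivision relations, Adv. Math. 252 (2014), 343--381.
\bibitem[Ha]{Ha} H. Hadwiger, {\it Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, 1957.
\bibitem[Hi]{Hi} M. Hirose, Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture, arXiv:2610.23719.
\bibitem[HS]{HS} M. Hirose, N. Sato, Iterated integrals on $\mathbb P^1\setminus\{0,1,\infty,z\}$ and a class of relations among multiple zeta values, Adv. Math. 348 (2019), 163--182.
\bibitem[IKZ]{IKZ} K. Ihara, M. Kaneko, D. Zagier, Derivation and double shuffle relations for multiple zeta values, Compos. Math. 142 (2006), 307--338.
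\bibitem[KOT]{KOT} S. Kadota, T. Okamoto, K. Tasaka, Evaluation of Tornheim's type of double series, Illinois J. Math. 61 (2017).
\bibitem[KY]{KY} M. Kaneko, S. Yamamoto, A new integral-series identity of multiple zeta values and regularizations, Selecta Math. 24 (2018), 2499--2521.
\bibitem[Kn]{Kn} M. Knopp, Hecke operators and an identity for the Dedekind sums, J. Number Theory 12 (1980), 2--9.
\bibitem[KMT]{KMT} Y. Komori, K. Matsumoto, H. Tsumura, Shuffle products for multiple zeta values and partial fraction decompositions of zeta-functions of root systems, Math. Z. 268 (2011).
\bibitem[MP]{MP} D. Manchon, S. Paycha, Shuffle relations for regularised integrals of symbols, Comm. Math. Phys. 270 (2007), 13--51.
\bibitem[O]{O} OpenAI, The Deligne--Drinfeld conjecture, preprint, 2026, github.com/openai/math.
\bibitem[RZ]{RZ} D. Radchenko, D. Zagier, Arithmetic properties of the Herglotz function, J. Reine Angew. Math. 797 (2023).
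\bibitem[T]{T} T. Terasoma, Rational convex cones and cyclotomic multiple zeta values, arXiv:math/0410306.
\bibitem[W]{W} T. Willwacher, The Deligne--Drinfeld conjecture after OpenAI, arXiv:2610.15592.
\end{thebibliography}
\end{document}
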